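\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\def\qed{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\Fix{\mathrm{Fix}}
\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}

\title{Embedding arbitrary maps in passive discrete-time memristor circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discrete-time (DT) memristor circuits are known to embed the logistic map, the H\'enon map and some related maps on their invariant manifolds, provided that active elements are used. This paper asks which maps can be embedded when the circuit being discretized contains only positive capacitors and inductors, ideal transformers and strictly passive memristors. The main result is that, for any step size, a finite-to-one continuous map of a compact subset of $\R^n$ can be exactly embedded in an invariant manifold of such a circuit \emph{if and only if it has at most one fixed point}. With two circuit steps per iterate, \emph{every} continuous map can be embedded, and for each $n$ a single circuit embeds them all. For maps defined by elementary formulas, including the logistic, tent, H\'enon and Lozi maps, the memductances can be kept between two positive constants, and the choice of manifold sets any number of parameters at once. Finally, for transformerless arrays of capacitors and passive memristors, the classical step-size bound for convergence is shown to be the exact threshold beyond which every elementary map can be embedded, with several steps per iterate and with its attractors preserved.
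\end{abstract}

\section{Introduction}

The ideal memristor, postulated by Chua \cite{Chua} and later related to nanoscale devices \cite{Strukov}, is defined by a relation between flux and charge. The flux-charge analysis method (FCAM) \cite{FCAM} shows that continuous-time (CT) circuits containing it have first integrals. Their state space in the voltage-current domain (VCD) therefore splits into invariant manifolds, each with its own dynamics in the flux-charge domain (FCD). The discrete-time (DT) version of the method, DT-FCAM \cite{DTFCAM}, retains this structure for every step size, and the resulting maps can be chaotic \cite{snap}.

To explain this complexity, Di Marco, Forti, Pancioni, Innocenti and Tesi \cite{source} embedded the logistic map in a memristor-capacitor (MC) circuit and the H\'enon map in a Murali-Lakshmanan-Chua circuit, with one parameter of the map acting as the manifold index. They also indicated how to treat the tent and Lozi maps. Their characteristic $\hat q(\varphi)=\varphi+\varphi^2$ is not passive, and the classical H\'enon map requires a controlled source as well. Later work has considered complex maps \cite{complex}, other memelements and discretization operators \cite{IO}, and a cell in which a passive memristor is paired with an active resistor \cite{cell}. To our knowledge, the maps that can be embedded in passive circuits have not been characterized. For static networks of monotone elements there are approximation theorems, see e.g.\ \cite{SM}, which uses controlled sources. These do not yield exact embeddings of dynamics.

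The goal of this paper is to obtain such a characterization. We prove three results.
\begin{itemize}
\item A finite-to-one continuous map of a compact subset of $\R^n$ can be embedded in a strictly passive circuit if and only if it has at most one fixed point. With two steps per iterate, one fixed circuit embeds all continuous self-maps of all compact subsets of $\R^n$ (Theorem~\ref{th:main}).
\item For families given by elementary formulas, with any number of variables and parameters, memristors with bounded and uniformly positive memductance suffice (Theorem~\ref{th:elem}).
\item With more steps per iterate, elementary families can be embedded, together with their attractors, in arrays of passive MC cells that exceed the step-size bound for convergence by an arbitrarily small amount (Theorem~\ref{th:array}).
\end{itemize}

Sect.~\ref{s:class} introduces the circuits and develops a synthesis method. Sects.~\ref{s:elem} and \ref{s:cont} apply it to elementary and to continuous maps. Sect.~\ref{s:array} deals with MC arrays, and Sect.~\ref{s:concl} draws the conclusions.

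\section{A Class of Passive DT Memristor Circuits}
\label{s:class}

A restrictive structure need not imply simple dynamics. Smale showed this for competitive systems \cite{Smale}, and embeddings in CT memristor circuits are studied in \cite{forced}. Here the restrictions are passivity and reciprocity.

By a \emph{family} we mean a compact set $K\subset\R^n\times\R^m$, with points $z=(u,\lambda)$, and a continuous map $F:K\to K$ of the form
$$F(u,\lambda)=(f(u,\lambda),\lambda).$$
The subsets of $K$ on which $\lambda$ is constant are the \emph{slices}. The case $m=0$ is that of a single map. A circuit with VCD map $T$ \emph{embeds the family in $\ell$ steps} if there is a continuous injective map $E$ from $K$ to its state space such that
$$T^\ell\circ E=E\circ F,$$
and $E(z),E(z')$ lie on the same invariant manifold exactly when $z,z'$ lie in the same slice. The embeddings in \cite{source} have $\ell=1$. Throughout, the step size $h>0$ is arbitrary but fixed, $|\cdot|$ is the maximum norm, and $a^\pm=\max(\pm a,0)$.

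\subsection{Maps and first integrals}

The branches of our circuits are capacitors with $C>0$, inductors with $L>0$, and memristors $q=\hat q(\varphi)$. We call a memristor \emph{strictly passive} if $\hat q$ is an increasing homeomorphism of $\R$. We call it \emph{regular} if, in addition, $\hat q$ and $\hat q^{-1}$ are Lipschitz, so that its memductance lies between two positive constants. Linear characteristics are allowed. The DT-FCAM equations \cite{DTFCAM,source} are
\begin{equation}\label{scheme}
\begin{aligned}
h\,i_{C,k}&=C(v_{C,k+1}-v_{C,k}), & h\,v_{L,k}&=L(i_{L,k+1}-i_{L,k}),\\
h\,v_{M,k}&=\varphi_{M,k+1}-\varphi_{M,k}, & h\,i_{M,k}&=\hat q(\varphi_{M,k+1})-\hat q(\varphi_{M,k}).
\end{aligned}
\end{equation}
Additive constants in $\hat q$ play no role. We read (\ref{scheme}) as vector equations, with $C$ and $L$ diagonal.

The branches are connected by wires and ideal transformers. Such a connection imposes
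\begin{equation}\label{KL}
v=(v_C,v_L,v_M)\in\cV,\qquad i=(i_C,i_L,i_M)\in\cV^\perp
\end{equation}
for a subspace $\cV$. Every subspace can be realized: after reordering the branches, (\ref{KL}) reads $v''=Av'$, $i'=-A^\top i''$, which defines an ideal multiport transformer \cite{Belevitch}. We exclude inductor cut-sets and capacitor loops in the following sense.
\begin{itemize}
\item[(N)] No nonzero vector of $\cV$ is supported on the inductors, and no nonzero vector of $\cV^\perp$ is supported on the capacitors.
\end{itemize}
A \emph{strictly passive circuit} is a circuit of this kind that satisfies (N) and whose memristors are strictly passive.

\begin{prop}\label{p:circuit}
A strictly passive circuit has these properties.

1) Equations (\ref{scheme}), (\ref{KL}) define a continuous map $T$ in the state variables $(v_C,i_L,\varphi_M)$.

2) Let $\cV_{LM}$ and $(\cV^\perp)_{CM}$ be the projections of $\cV$ and $\cV^\perp$ on the indicated branches. Then
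$$\Theta=\big((Li_L,\varphi_M)\bmod\cV_{LM},\ \ (Cv_C,\hat q(\varphi_M))\bmod(\cV^\perp)_{CM}\big)$$
is a first integral. Its level sets are the invariant manifolds of the circuit.

3) Each invariant manifold contains at most one fixed point of $T$.
\end{prop}

{\em Proof}. 1) We use the classical variational argument \cite{Duffin}. For a given state, (\ref{scheme}) makes the current $i_e$ of each memristor $e$ an increasing homeomorphism of its voltage $v_e$. By (N), the vectors $v\in\cV$ with the given $v_C$ form a nonempty affine space, on which $v_L$ is an affine function of $v_M$. Such a $v$ satisfies (\ref{KL}) for some $i_C$ exactly when it is a critical point, on this space, of
$$i_L^\top v_L+\sum_e\int_0^{v_e}i_e(s)\,ds .$$
This function is strictly convex and superlinear in $v_M$, the growth being uniform over bounded sets of states. Its critical point is thus unique and locally bounded, hence continuous in the state. By (N), $i_C$ is a linear function of $(i_L,i_M)$. Now (\ref{scheme}) gives the next state.

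2) In one step the two vectors in $\Theta$ change by $h(v_L,v_M)$ and $h(i_C,i_M)$.

3) At a fixed point $v=(v_C,0,0)\in\cV$ and $i=(0,i_L,0)\in\cV^\perp$. Let $\Delta$ denote the difference between two fixed points on one manifold. There are vectors
$$\xi=(*,L\Delta i_L,\Delta\varphi_M)\in\cV,\qquad \zeta=(C\Delta v_C,*,\Delta\hat q)\in\cV^\perp .$$
From $\Delta v^\top\zeta=0$ we get $\Delta v_C=0$, and from $\xi^\top\Delta i=0$ we get $\Delta i_L=0$. Then $0=\xi^\top\zeta=\Delta\varphi_M^\top\Delta\hat q$, so $\Delta\varphi_M=0$. \qed

\begin{remark}
For the MC circuit, $\Theta$ reduces to the first integral $Cv_C+\hat q(\varphi_M)$ of \cite{source}. Passivity refers here to the elements being discretized. The memristors still satisfy $v_ki_k\ge0$ in DT. The Euler rule, however, gives $hv_ki_k=\frac C2(v_{k+1}^2-v_k^2)-\frac C2(v_{k+1}-v_k)^2$ for a capacitor, and similarly for an inductor. The last term is what sustains the dynamics constructed below. \qed
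\end{remark}

\subsection{Synthesis via Tellegen's identity}

We shall prescribe all fluxes and charges as functions on $K$, and then find a connection that supports them. Fix a family, and put $Ua=a\circ F$ for a continuous function $a:K\to\R$. Let $\cD$ be the linear span of the functionals $a\mapsto a(z)-a(z')$ with $z,z'$ in the same slice. Define quadratic forms on $\cD$ by
$$[a,b](\mu)=\mu(a)\mu(b),\qquad [a]=[a,a],\qquad [S]=\sum_{s\in S}[s],$$
where $S$ is a finite set of continuous functions. The symbol $[a,b]$ is bilinear and symmetric.

Write $A\succeq B$ if $A-B$ is \emph{equal} to a finite sum of forms $[a,g(a)]$, where each $a$ is continuous and each $g$ is an increasing homeomorphism of $\R$. This relation is transitive, it is preserved by sums and positive multiples, and $[a]\succeq0$.

\begin{prop}\label{p:synth}
Let $S$ separate the points of each slice. Suppose that
\begin{equation}\label{balance}
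\sum_{j=1}^N[x_j,x_j-Ux_j]\succeq c[S]
\end{equation}
for some continuous functions $x_j$ and some $c>0$. Then a strictly passive circuit embeds the family in one step. Its nonlinear characteristics are among the functions $g$ occurring in (\ref{balance}) and their inverses.
\end{prop}

{\em Proof}. By hypothesis
\begin{equation}\label{identity}
\sum_j[x_j,x_j-Ux_j]=\sum_e[a_e,g_e(a_e)],
\end{equation}
where the $a_e$ include all elements of $S$. The left side is unchanged by an orthogonal transformation of $x=(x_j)$, and by deleting components annihilated by $\cD$. We may therefore assume that $\mu\mapsto\mu(x)$ maps $\cD$ onto $\R^N$.

Introduce two branches for each $j$ and two for each $e$, and assign to them the following functions on $K$.
\begin{center}
\begin{tabular}{lcc}
branch & flux $\varphi$ & charge $q$\\ \hline
capacitor, $C=h$ & $x_j$ & $Ux_j-x_j$\\
inductor, $L=h$ & $Ux_j-x_j$ & $x_j$\\
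memristor, $\hat q=g_e$ & $a_e$ & $g_e(a_e)$\\
memristor, $\hat q=g_e^{-1}$ & $g_e(a_e)$ & $a_e$
\end{tabular}
\end{center}
The bilinear form $(\mu,\nu)\mapsto\mu(\varphi)^\top\nu(q)$ on $\cD$ is symmetric, because the branches come in pairs with flux and charge exchanged. It vanishes for $\mu=\nu$ by (\ref{identity}), so it vanishes identically. Connect the branches according to
$$\cV=\{\mu(\varphi):\mu\in\cD\}.$$
Then $\nu(q)\in\cV^\perp$ for all $\nu\in\cD$. The capacitor components of $\mu(\varphi)$ range over all of $\R^N$, and so do the inductor components of $\nu(q)$. By orthogonality, (N) holds.

Define $E$ by $v_C=i_L=(Ux-x)/h$, with $\varphi_M$ as in the table. Along an orbit $z_k$ of $F$ set
$$v_k=\frac{\varphi(z_{k+1})-\varphi(z_k)}h\in\cV,\qquad i_k=\frac{q(z_{k+1})-q(z_k)}h\in\cV^\perp .$$
These sequences satisfy (\ref{scheme}) with states $E(z_k)$. Hence $T\circ E=E\circ F$ by Proposition~\ref{p:circuit}.

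If $z,z'$ lie in one slice, then $\varphi(z)-\varphi(z')\in\cV$ and $q(z)-q(z')\in\cV^\perp$, so $\Theta(E(z))=\Theta(E(z'))$. Also, $E$ is injective on each slice, since its components include $S$. Finally, add $m$ isolated MC circuits with linear characteristics, placed in the rest states $v_C=0$, $\varphi_M=\lambda_j$. Their first integrals determine $\lambda$, so different slices go to different manifolds. \qed

\subsection{An embedding criterion}

Let $\cA(S)$ be the smallest linear space of functions on $K$ that contains $S$ and all continuous functions of $\lambda$, and that is closed under $a\mapsto g(a)$ for every Lipschitz $g:\R\to\R$. Using absolute values and squares of bounded functions, one sees that it is closed under maxima, minima and products. Clearly $U\cA(S)\subset\cA(US)$.

Call a continuous function $x$ \emph{sparse} if $x\ge0$ and $x\cdot Ux=0$. Such a function is never positive at two consecutive instants. If $x$ is sparse, so is $Ux$, and so is every nonnegative continuous function that vanishes wherever $x$ does.

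\begin{prop}\label{p:crit}
Let $X,Y$ be finite sets of continuous functions whose union separates the points of each slice. Suppose that

a) each $x\in X$ is sparse and satisfies $Ux\in\cA(X\cup Y)$;

b) for each $y\in Y$ there is a continuous nondecreasing $g_y:\R\to\R$ with $Uy+g_y(y)\in\cA(X)$.

\noindent Then a strictly passive circuit embeds the family in one step. If $Y$ is empty, its memristors are regular.
\end{prop}

{\em Proof}. We first show that, for any finite set $S$,
\begin{equation}\label{dom}
a\in\cA(S)\quad\Longrightarrow\quad M[S]\succeq[a]\ \text{ for some }M>0 .
\end{equation}
This is clear for $a\in S$ and for functions of $\lambda$. The property passes to linear combinations, because $2[a]+2[b]-[a+b]=[a-b]$. It passes from $a$ to $g(a)$ because, for $\kappa>\Lip g$,
$$\kappa^2[a]-[g(a)]=[\kappa a-g(a),\ \kappa a+g(a)]\succeq0 .$$
Indeed, both entries are increasing bi-Lipschitz functions of $a$, and hence of each other. (This is Minty's parametrization of a monotone curve \cite{Minty}, known in circuit theory through wave variables.) Thus (\ref{dom}) holds.

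Let $x\in X$ and $t=x-Ux$. Sparsity gives $x=t^+$ and $Ux=t^-$. For $0<\varepsilon<1$, both
$$a=\tfrac12x-\varepsilon Ux\qquad\text{and}\qquad b=x-2(1-\varepsilon)Ux$$
are therefore increasing bi-Lipschitz functions of $t$. Expanding $[a,b]$, we obtain
\begin{equation}\label{estx}
[x,x-Ux]=[a,b]+\tfrac12[x]-2\varepsilon(1-\varepsilon)[Ux]\ \succeq\ \tfrac12[x]-2\varepsilon[Ux].
\end{equation}
For $y\in Y$, put $G_y=Uy+g_y(y)$. Then
\begin{equation}\label{esty}
[y,y-Uy]=[y,\tfrac14y+g_y(y)]+[\tfrac12y-G_y]+\tfrac12[y]-[G_y]\ \succeq\ \tfrac12[y]-[G_y].
\end{equation}

By b) and (\ref{dom}), choose $\delta\in(0,\frac12)$ with $\frac14[X]\succeq\delta\sum_y[G_y]$. By a) and (\ref{dom}), then choose $\varepsilon$ with $\frac\delta4([X]+[Y])\succeq2\varepsilon\sum_x[Ux]$. Summing (\ref{estx}) over $X$, and $\delta$ times (\ref{esty}) over $Y$, gives
$$\sum_x[x,x-Ux]+\delta\sum_y[y,y-Uy]\succeq\tfrac\delta4([X]+[Y]).$$
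This is (\ref{balance}) for the functions $x$ and $\sqrt\delta\,y$. The only characteristics that may fail to be bi-Lipschitz come from (\ref{esty}). \qed

\section{Embedding Elementary Maps with Regular Memristors}
\label{s:elem}

\subsection{Elementary families}

Call a function \emph{elementary} if it belongs to $\cA(\{u_1,\dots,u_n\})$, and call a family elementary if the components of $f$ are. This covers every formula built from sums, products, absolute values and $C^1$ functions of one variable.

\begin{thm}\label{th:elem}
Let $F$ be an elementary family.

1) Suppose that every fixed point has the form $(p(\lambda),\lambda)$, where $p:\R^m\to\R^n$ is continuous. Suppose also that, for some $r>0$ and $\kappa>1$,
\begin{equation}\label{nondeg}
\kappa^{-1}|u-p|\le|f-p|\le\kappa|u-p|,\qquad |f-u|\ge\kappa^{-1}|u-p|
\end{equation}
at all points of $K$ with $|u-p(\lambda)|\le r$. Then a strictly passive circuit with regular memristors embeds $F$ in one step. The same is true if $F$ has no fixed points.

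2) In all cases, such a circuit embeds $F$ in two steps.
\end{thm}

{\em Proof}. 1) If there are no fixed points, a large constant $p$ makes (\ref{nondeg}) vacuous. Replacing $u$ by $u-p(\lambda)$, we may take $p=0$. We construct finitely many sparse elementary functions $\psi_i$ such that
\begin{equation}\label{cover}
\max_i\psi_i\ge|u|\quad\text{on }K .
\end{equation}

Let $\theta=1/\log\kappa$ and, for $u\ne0$,
$$\hat w=\big(u/|u|,\ \cos(\theta\log|u|),\ \sin(\theta\log|u|)\big).$$
There is $c>0$ with $|U\hat w-\hat w|\ge c$ whenever $0<|u|\le r$. To see this, note that the phases $\theta\log|u|$ and $\theta\log|f|$ differ by at most one. If $U\hat w-\hat w\to0$ along a sequence, then $|f|/|u|\to1$ and $f/|f|-u/|u|\to0$. This gives $|f-u|/|u|\to0$, contradicting (\ref{nondeg}).

The components of $w=|u|\hat w$, extended by zero at $u=0$, are elementary, since $s\cos(\theta\log|s|)$ and $s\sin(\theta\log|s|)$ are Lipschitz. Take a finite $c/4$-net $\{\zeta_i\}$ of $[-1,1]^{n+2}$ and set
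$$\psi_i=\min\Big\{(r-|u|)^+,\ \big(\tfrac c2|u|-\big|w-|u|\zeta_i\big|\big)^+\Big\}.$$
Where $\psi_i>0$ we have $0<|u|<r$ and $|\hat w-\zeta_i|<c/2$, so $\psi_i$ is sparse. For $|u|\le r/2$ we have $\max_i\psi_i\ge\min(1,c/4)|u|$.

The compact set $K\cap\{|u|\ge r/2\}$ contains no fixed point. It is therefore covered by finitely many cubes $B_l=\{|z-z_l|<r_l\}$ with $F(B_l\cap K)\cap B_l=\emptyset$. Adjoin to the $\psi_i$ the sparse elementary functions $(r_l-|z-z_l|)^+$. After multiplication by a large constant, (\ref{cover}) holds.

Let $X$ consist of the sparse functions $\min(\psi_i,u_j^\pm)$. By (\ref{cover}), their maximum over $i$ is $u_j^\pm$. Hence $X$ separates the points of each slice, and $\cA(X)$ is the space of elementary functions. That space is invariant under $U$, because $f$ is elementary. Proposition~\ref{p:crit} applies with $Y$ empty.

2) On $K\times\{0,1\}$ consider the elementary family
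\begin{equation}\label{susp}
(u,t,\lambda)\mapsto\big(u+t(f(u,\lambda)-u),\ 1-t,\ \lambda\big).
\end{equation}
It has no fixed points, and its second iterate on $\{t=0\}$ is $F$. Apply 1). \qed

\subsection{Logistic, tent, H\'enon and Lozi maps}

Condition (\ref{nondeg}) holds if, throughout a compact parameter set, $p(\lambda)$ is a fixed point near which $f$ is $C^1$ and whose multipliers differ from $0$ and $1$.

Consider the logistic map $a-u^2$ on $|u|\le a$ and the tent map $1-a|u|$ on $|u|\le1$. For $0<a<2$ these intervals are invariant. Each contains just one fixed point, namely $(\sqrt{1+4a}-1)/2$ and $1/(1+a)$ respectively, and its multiplier is negative. Both families are thus embedded in one step, with $a$ ranging over any compact subinterval of $(0,2)$. At $a=2$ a second fixed point enters the interval, and Proposition~\ref{p:circuit} rules out a one-step embedding.

The H\'enon map $(a-x^2+y,\,bx)$ with $a>0$ has exactly one fixed point with $x\ge0$. Its characteristic polynomial takes the values $-b$ at $0$ and $\sqrt{(1-b)^2+4a}$ at $1$. The Lozi map $(1-a|x|+y,\,bx)$ with $1+a-b>0$ also has exactly one such fixed point, and the corresponding values are $-b$ and $1+a-b$. For $b\ne0$, every compact invariant family of these maps with no fixed point in $x<0$ is therefore embedded in one step, with \emph{both} $a$ and $b$ set by the manifold.

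\begin{remark}
Fix $n$, $d$ and $R$. Let $\lambda$, with $|\lambda|\le R$, be the coefficient vector of a polynomial map of $\R^n$ of degree at most $d$. The pairs $(u,\lambda)$ whose forward orbit stays in $|u|\le R$ form a compact invariant set. By part 2), one circuit with regular memristors reproduces all these orbits of all these maps. \qed
\end{remark}

\section{Embedding Continuous Maps}
\label{s:cont}

We now drop the assumption that $f$ is given by a formula. Two classical representation theorems will be used.
\begin{itemize}
\item Kolmogorov \cite{Kolmogorov}: every continuous function on a cube in $\R^n$ has the form $\sum_{l=1}^{2n+1}g_l\big(\sum_jg_{lj}(u_j)\big)$, with continuous functions $g_l,g_{lj}$ of one variable.
\item Bary \cite{Bary}: every continuous function on a compact interval has the form $\sum_{l=1}^3\alpha_l\circ\beta_l$, with $\alpha_l,\beta_l$ absolutely continuous.
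\end{itemize}
An absolutely continuous function is a difference of two continuous nondecreasing functions. Let a \emph{round} consist of applying finitely many continuous nondecreasing functions to linear combinations of the functions already available. Then every continuous function on a compact subset of $\R^n$, after extension to a cube, is a linear combination of functions obtained from the coordinates in \emph{four} rounds.

We also use the following facts on covering dimension \cite{Engelking}. The Stone-\v Cech compactification of a metrizable space has the same dimension as the space. A continuous map from a compact Hausdorff space of dimension at most $n$ to a compact metrizable space factors through a surjection onto a compact metrizable space of dimension at most $n$ (Marde\v si\'c). Compact metrizable spaces of dimension at most $n$ are closed under limits of inverse sequences, and they embed in $\R^{2n+1}$.

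\begin{thm}\label{th:main}
Strictly passive circuits have these embedding properties.

1) Let $F$ be a family whose set $\Fix$ of fixed points has a neighborhood in which no other point is mapped into $\Fix$. Then $F$ can be embedded in one step if and only if each slice contains at most one fixed point. In particular, a finite-to-one continuous self-map of a compact subset of $\R^n$ can be embedded in one step if and only if it has at most one fixed point.

2) Every family can be embedded in two steps.

3) For each $n$ there is one circuit that embeds, in two steps, every continuous self-map of every compact subset of $\R^n$.
\end{thm}

{\em Proof}. 1) Necessity holds for all families by Proposition~\ref{p:circuit}. For a finite-to-one map with at most one fixed point, the neighborhood condition is automatic. It remains to construct sets $X,Y$ as in Proposition~\ref{p:crit}.

\emph{Reduction to one map.} If $\Fix\ne\emptyset$, the map $z\mapsto\dist(z,\Fix)\,(z,1)$ collapses $\Fix$ to the origin and identifies no other points. It is injective on each slice, and $F$ induces a continuous map on its image. If $\Fix=\emptyset$, use $z\mapsto(z,1)$ and adjoin the origin as an isolated fixed point. In both cases, sets $X,Y$ for the new map pull back to sets $X,Y$ for $F$. After renaming the dimension, we may thus assume that $f$ is a single map of $K\subset\R^n$, that $0$ is its only fixed point, and that $f(u)\ne0$ for $0<|u|\le r_0$.

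\emph{A finite supply of sparse functions.} Call a relatively open set $O\subset K$ \emph{free} if $O\cap f^{-1}(O)=\emptyset$. We cover $K\setminus\{0\}$ by finitely many free sets. Such covers are known in topology as colorings \cite{vanDouwen,BC}, and we give a direct proof for the case at hand.

First, any compact set $A\subset K\setminus\{0\}$ is covered by $8n$ free sets. Take $\delta>0$ with $|f(u)-u|>2\delta$ on $A$. The $2n$ open sets $W=\{Ua-a>2\delta\}$, with $a=\pm u_j$, cover $A$. For each of them, choose a continuous $\chi$ that equals $1$ on $W$ and vanishes where $Ua-a\le\delta$. Put
$$\tau=\sum_{k\ge0}\chi\cdot U\chi\cdots U^k\chi .$$
Since $a$ is bounded, all but finitely many terms vanish identically, so $\tau$ is continuous. On $W$ we have $\tau=1+U\tau$. Hence the four sets $W\cap\{\pm\cos\pi\tau>0\}$ and $W\cap\{\pm\sin\pi\tau>0\}$ are free, and they cover $W$.

Next, choose radii $r_0>r_1>\cdots$ tending to zero such that
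$$|f(u)|<r_k\ \text{ if }|u|\le r_{k+1},\qquad |f(u)|>r_{k+1}\ \text{ if }r_k\le|u|\le r_0 .$$
For $k\ge1$, the shell $V_k=K\cap\{r_{k+2}<|u|<r_k\}$ is mapped into $\{r_{k+3}<|u|<r_{k-1}\}$. So $f(V_k)\cap V_l=\emptyset$ when $|k-l|\ge3$. By the first step, each $V_k$ is a union of free sets $O_{k,1},\dots,O_{k,8n}$. For fixed $j$, the union of the $O_{k,j}$ over a residue class of $k$ modulo $3$ is free. This gives $24n$ free sets covering $0<|u|<r_1$, and $8n$ more cover $|u|\ge r_1$.

For each of these sets $O_i$, let $\psi_i=\dist(\cdot,K\setminus O_i)$. The $\psi_i$ are sparse, and $\psi=\max_i\psi_i$ vanishes only at $0$. If $a$ is continuous and $a(0)=0$, there is a continuous nondecreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$, such that
\begin{equation}\label{omega}
|a|\le\max_i\omega(\psi_i).
\end{equation}
Indeed, $\omega_0(t)=\max\{|a(u)|:\psi(u)\le t\}$ is nondecreasing and tends to $0$ with $t$, by compactness. We can take $\omega(t)=\int_1^2\omega_0(st)\,ds$.

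\emph{Eight layers.} Take $\omega$ as in (\ref{omega}) for $a=|u|$. Let $S_0$ consist of the $\psi_i$ and the functions $\min(u_j^\pm,\omega(\psi_i))$. These are sparse, and $u_j\in\cA(S_0)$.

Say that a finite set $S'\supset S$ is a \emph{layer} over a set $S$ of sparse functions if each element of $S'$ has the form $g(c)$, where $c\in\cA(S)$ is sparse and $g$ is continuous and nondecreasing on $[0,\infty)$ with $g(0)=0$. The elements of $S'$ are again sparse.

Starting from any such $S\supset S_0$, two layers carry out a round. To obtain $g(a)$ with $a\in\cA(S)$, subtract constants so that $a(0)=0$ and $g(0)=0$. In the first layer add the functions $\omega(\psi_i)$ of (\ref{omega}). In the second add
$$g_\pm\big(\min(a^\pm,\omega(\psi_i))\big),\qquad\text{where }g_\pm(t)=\pm g(\pm t).$$
Their maximum over $i$ is $g_\pm(a^\pm)$, and $g(a)=g_+(a^+)-g_-(a^-)$.

Four rounds produce any finite set of continuous functions, and in particular the set $U^{25}S_0$. Hence there are successive layers $S_0\subset S_1\subset\dots\subset S_8$ with
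\begin{equation}\label{ahead}
U^{25}S_0\subset\cA(S_8).
\end{equation}

\emph{Closing the loop.} We use the look-ahead idea from pipelined recursive filters \cite{Parhi}. Each layer will cost three time steps, and (\ref{ahead}) compensates for the total delay. Put $U^kS_0$ in $X$ for $0\le k\le24$. For $1\le j\le8$ and each element $g(c)$ of $S_j$, with $e=24-3j$, put
$$x=U^{e+2}c\ \text{ in }X,\qquad y=U^e\big(Uc-g(c)\big)\ \text{ in }Y .$$
Since $c$ is sparse, $y^+=U^{e+1}c$ and $y^-=U^eg(c)$. The first equality gives
$$Uy+g(y^+)=U^{e+2}c=x,$$
which is condition b). The second gives
\begin{equation}\label{avail}
U^{24-3j}S_j\subset\cA(X\cup Y)
\end{equation}
for $1\le j\le8$, and (\ref{avail}) holds for $j=0$ by construction.

All elements of $X$ are sparse. For $x$ as above, $Ux=U^{24-3(j-1)}c$ belongs to $\cA(X\cup Y)$, by (\ref{avail}) for $j-1$ and because $c\in\cA(S_{j-1})$. For $k<24$ we have $U(U^kS_0)\subset X$. Finally, $U(U^{24}S_0)\subset\cA(X\cup Y)$ by (\ref{ahead}) and by (\ref{avail}) for $j=8$. So condition a) holds. The set $S_0\subset X$ separates points, and Proposition~\ref{p:crit} applies.

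2) Apply 1) to (\ref{susp}).

3) By 2), it suffices to find one map of a compact subset of $\R^{2n+1}$ that contains all the given maps as subsystems. This follows from a standard factorization argument; see \cite{Iliadis} for universal maps in general.

After rescaling, the maps in question are all the $f_\alpha:K_\alpha\to K_\alpha$ with $K_\alpha\subset[0,1]^n$. Let $Z$ be the Stone-\v Cech compactification of the disjoint union of the $K_\alpha$, so that $\dim Z\le n$. The $f_\alpha$ extend to a map $G:Z\to Z$, and the inclusions extend to a map $\pi_0:Z\to[0,1]^n$. Inductively, factor $(\pi_k,\pi_k\circ G)$ through a surjection $\pi_{k+1}:Z\to Z_{k+1}$, with $Z_{k+1}$ compact, metrizable and of dimension at most $n$.

The image of $\pi=(\pi_k)_{k\ge1}$ is a compact subset of the inverse limit of the $Z_k$, so it embeds in $\R^{2n+1}$. Since $\pi_k\circ G$ is a continuous function of $\pi_{k+1}$, the map $G$ induces a continuous map of $\pi(Z)$. Since $\pi_0$ factors through $\pi$, the map $\pi$ is injective on each $K_\alpha$. \qed

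\begin{remark}
The characteristics in Theorem~\ref{th:main} cannot always be regular. With regular memristors $T$ is Lipschitz, so its compact invariant sets have finite topological entropy, whereas a continuous interval map can have infinite entropy. The scheme (\ref{scheme}) requires no derivative of $\hat q$. \qed
\end{remark}

\section{Embedding Attractors in MC Arrays}
\label{s:array}

Theorems~\ref{th:elem} and \ref{th:main} use transformers, and they do not assert that the embedded set attracts nearby states. For elementary families, both limitations can be removed by allowing more steps per iterate.

An \emph{MC array} has $N$ nodes. Node $i$ is grounded through a capacitor $C$ in parallel with a regular memristor $\hat q_i$, whose flux is $x_i$. Some pairs $i>j$ are joined by a passive memristor, with flux $\varphi_{ij}$ and a nondecreasing Lipschitz characteristic $\hat q_{ij}$. Let $J_i$ be the total charge of the memristors at node $i$, oriented away from it. By (\ref{scheme}) and Kirchhoff's laws,
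$$\theta_{ij}=\varphi_{ij}-x_i+x_j,\qquad Q_i=Cv_i+J_i$$
are first integrals. The vector $x$ is a coordinate on the manifold with index $(\theta,Q)$, where the FCD map is
\begin{equation}\label{array}
x_{k+1}=x_k-\frac hC\big(J(x_k)-Q\big).
\end{equation}
Define the normalized step size
$$\Lambda=\frac hC\max_i\Big(\Lip\hat q_i+2\sum_j\Lip\hat q_{ij}\Big),$$
where the sum runs over all coupling memristors at node $i$. Below, an elementary $f$ is extended to all $u\in\R^n$ by its formula.

\begin{thm}\label{th:array}
The value $\Lambda=2$ separates two regimes.

1) If $\Lambda<2$, every orbit of an MC array converges to a fixed point.

2) For every $\eta>0$ and every elementary family, some MC array with $\Lambda\le2+\eta$ embeds the family in $\ell$ steps, for some $\ell$. In the FCD, $E_\lambda=E(\cdot,\lambda)$ is affine. The identity $T^\ell\circ E_\lambda=E_\lambda\circ f(\cdot,\lambda)$ holds on a neighborhood of the slice, and $T^\ell$ maps a neighborhood of the embedded slice, within its manifold, into $E_\lambda(\R^n)$.
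\end{thm}

{\em Proof}. 1) This is the classical estimate for gradient descent. We have $J-Q=\nabla P$, with $P$ strictly convex and coercive. Also $J(x)-J(x')=M(x-x')$, where $M$ is the symmetric nodal matrix formed with the difference quotients of the characteristics. Gershgorin's theorem gives $\frac hC\|M\|_2\le\Lambda$. Hence
$$P(x_{k+1})\le P(x_k)-\tfrac hC\big(1-\tfrac\Lambda2\big)\|\nabla P(x_k)\|_2^2,$$
and $x_k$ tends to the minimizer of $P$.

2) By rescaling charges we may take $C=h$. As in clocked simulations by differential equations \cite{Branicky}, a periodic orbit will select the operation performed at each instant.

\emph{The program.} Append to $\lambda$ the finitely many functions of $\lambda$ that occur in the formula for $f$. Take $N$ registers, holding $u$, $\lambda$ and work values that are initially zero. In one \emph{instruction}, some disjoint pairs of registers are selected, and both members of a pair receive the sum of their contents. Every other register is replaced by a Lipschitz function $g$ of its own content.

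Instructions can erase, copy into an empty register, add, and apply Lipschitz functions. So there is a program of even length $d$ that replaces $u$ by $f(u,\lambda)$ and ends by erasing all work registers. We let its first instruction copy $\lambda$ into work registers, and we let every later instruction erase the parameter registers.

Choose $\varepsilon\in(0,\frac14]$ with $4N\varepsilon\le\eta$ and $\varepsilon\Lip g\le\frac12$ for every $g$ in the program. Choose a power of two $\ell>d$ so large that $\rho=\varepsilon^{-d/(\ell-d)}\le1+\eta/2$. Extend the program to length $\ell$ by instructions that erase the parameter registers and leave the others unchanged. Given $s_0>0$, define scales by
$$s_{t+1}=\varepsilon s_t\quad(0\le t<d),\qquad s_{t+1}=-\rho s_t\quad(d\le t<\ell).$$
Then $s_\ell=s_0$.

\emph{The clock.} There are distinct numbers $\beta_t$, indexed modulo $\ell$, such that
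\begin{equation}\label{clock}
-1-\frac\eta2<\frac{\beta_{t+1}-\beta_{t'+1}}{\beta_t-\beta_{t'}}<1\qquad(t\ne t').
\end{equation}
To construct them, for $t$ modulo $\ell/2$ with binary digits $t_0,t_1,\dots$, let $\gamma_t=\sum_jt_j\delta^j$. For $t\neq t'$ and $\delta\to0$ we have $|\gamma_t-\gamma_{t'}|=\delta^\nu(1+O(\delta))$, where $2^\nu$ is the largest power of two dividing $t-t'$. With $\sigma=1+\eta/4$, set
$$\beta_{2t}=1+\delta\gamma_t,\qquad\beta_{2t+1}=-1-\sigma\delta\gamma_t .$$
For two even indices, the quotient in (\ref{clock}) equals $-\sigma$. For two odd indices, its modulus tends to $1/\sigma$. For indices of opposite parity, it tends to $-1$. So (\ref{clock}) holds for a small $\delta>0$, which we now fix.

\emph{The characteristics.} At time $t$, write $x_i=i\beta_t+\xi_i$ and regard $\xi_i/s_t$ as the content of register $i$. Take the manifold with $\theta=0$, and with $Q$ equal to $s_0\lambda$ on the parameter nodes and zero elsewhere. We want (\ref{array}) to read
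\begin{equation}\label{want}
\xi_i\mapsto Q_i+\begin{cases}\varepsilon(\xi_i+\xi_j)&\text{if $i$ is paired with $j$ at time $t$,}\\ s_{t+1}\,g(\xi_i/s_t)&\text{if $g$ is applied to register $i$ at time $t$.}\end{cases}
\end{equation}
Let the initial contents range over a bounded open box containing all $(u,\lambda,0)$ with $(u,\lambda)\in K$. Under (\ref{want}) we have $|\xi_i|\le Rs_0$ up to time $\ell$, with $R$ independent of $s_0$.

For small $s_0$ and each $i>j$, the $\ell$ intervals of radius $2Rs_0$ about the points $(i-j)\beta_t$ are disjoint. Give $\hat q_{ij}$ slope $\varepsilon$ on those for which $i,j$ are paired at time $t$, and slope zero elsewhere, with $\hat q_{ij}(0)=0$. At time $t$, the coupling memristors then contribute to $J_i$ a constant $c_{i,t}=O(s_0)$, plus $\varepsilon(\xi_i-\xi_j)$ if $i$ is paired with $j$.

For $|\xi|\le Rs_0$ define, in the two cases of (\ref{want}),
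$$H_i(i\beta_t+\xi)=i\beta_{t+1}+c_{i,t}+\begin{cases}2\varepsilon\xi,\\ s_{t+1}\,g(\xi/s_t).\end{cases}$$
For small $s_0$ these $\ell$ intervals are disjoint. Extend $H_i$ linearly between them, and by constants on the two remaining half-lines. On the intervals its slopes lie in $[-\rho,\frac12]$. Between them, its slopes tend to quotients of the form (\ref{clock}) as $s_0\to0$. For small $s_0$, therefore, $\hat q_i(x)=x-H_i(x)$ is regular and $\Lip\hat q_i\le2+\eta/2$. It follows that
$$\Lambda\le2+\eta/2+2N\varepsilon\le2+\eta,$$
and substitution in (\ref{array}) gives (\ref{want}).

After $\ell$ steps the clock and the scale have returned to their initial values. For any initial contents in the box, the work registers are then zero and the parameter registers hold $Q_i/s_0$, that is, $\lambda$. Initial contents $(u,\lambda,0)$ have become $(f(u,\lambda),\lambda,0)$. All claims follow with $E_\lambda(u)=\beta_0(1,\dots,N)+s_0(u,\lambda,0)$. \qed

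\begin{remark}
Let $A$ be an asymptotically stable compact invariant set of $f(\cdot,\lambda)$ contained in the slice. Since $T^\ell$ is continuous and sends nearby states into $E_\lambda(\R^n)$, the set $E_\lambda(A)$ is asymptotically stable for $T^\ell$ on its manifold. One array therefore displays all such attractors of the family, and the initial conditions select the parameters through $Q$. \qed
\end{remark}

\section{Conclusion}
\label{s:concl}

For finite-to-one continuous maps on compact subsets of $\R^n$, a second fixed point is the only obstruction to an exact embedding in an invariant manifold of a strictly passive DT memristor circuit. With two steps per iterate there is no obstruction for any continuous map, and one circuit serves for all maps of a given dimension. Elementary families need only regular memristors, and passive MC arrays can reproduce their attractors as soon as the normalized step size is allowed to exceed two. The complexity of DT memristor circuits thus requires neither active elements nor a special target map.

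The circuits constructed here are larger than those of \cite{source}, and the embeddings concern compact invariant sets rather than whole manifolds. We have not determined the least number of elements, nor whether the neighborhood condition in part 1) of Theorem~\ref{th:main} can be dropped.

\begin{thebibliography}{99}
\bibitem{Chua} L.~O. Chua, Memristor---the missing circuit element, \emph{IEEE Trans. Circuit Theory} 18 (1971), 507--519.
\bibitem{Strukov} D.~B. Strukov, G.~S. Snider, D.~R. Stewart, R.~S. Williams, The missing memristor found, \emph{Nature} 453 (2008), 80--83.
\bibitem{FCAM} F. Corinto, M. Forti, Memristor circuits: flux-charge analysis method, \emph{IEEE Trans. Circuits Syst. I} 63 (2016), 1997--2009.
\bibitem{DTFCAM} M. Di Marco, M. Forti, L. Pancioni, A. Tesi, New class of discrete-time memristor circuits: first integrals, coexisting attractors and bifurcations without parameters, \emph{Int. J. Bifurcation Chaos} 34 (2024), 2450001.
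\bibitem{snap} M. Di Marco, M. Forti, L. Pancioni, A. Tesi, Snap-back repellers and chaos in a class of discrete-time memristor circuits, \emph{Nonlinear Dyn.} 112 (2024), 13519--13537.
\bibitem{source} M. Di Marco, M. Forti, L. Pancioni, G. Innocenti, A. Tesi, Embedding classic chaotic maps in simple discrete-time memristor circuits, \emph{IEEE Access} 12 (2024); arXiv:2408.16352.
\bibitem{complex} Article on complex DT memristor circuits that embed classic complex maps, University of Siena repository, \texttt{usiena-air.unisi.it/handle/11365/1306719}.
\bibitem{IO} G. Innocenti, A. Tesi, M. Di Marco, L. Pancioni, M. Forti, Feature preserving discretization of memristive circuits using an input-output approach, \emph{Nonlinear Dyn.} 113 (2025), 28179--28206.
\bibitem{cell} G. Innocenti, A. Tesi, M. Di Marco, L. Pancioni, M. Forti, Versatile discrete-time memristive cell, \emph{Nonlinear Dyn.} 114 (2026), 692.
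\bibitem{SM} B. Scellier, S. Mishra, A universal approximation theorem for nonlinear resistive networks, arXiv:2312.15063.
\bibitem{Smale} S. Smale, On the differential equations of species in competition, \emph{J. Math. Biol.} 3 (1976), 5--7.
\bibitem{forced} G. Innocenti, A. Tesi, M. Di Marco, M. Forti, Embedding the dynamics of forced nonlinear systems in multistable memristor circuits, \emph{IEEE J. Emerg. Sel. Topics Circuits Syst.} 12, no.~4 (2022), 735.
\bibitem{Belevitch} V. Belevitch, \emph{Classical Network Theory}, Holden-Day, 1968.
\bibitem{Duffin} R.~J. Duffin, Nonlinear networks IIa, \emph{Bull. Amer. Math. Soc.} 53 (1947), 963--971.
\bibitem{Minty} G.~J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.
\bibitem{Kolmogorov} A.~N. Kolmogorov, On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition, \emph{Dokl. Akad. Nauk SSSR} 114 (1957), 953--956.
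\bibitem{Bary} N. Bary, M\'emoire sur la repr\'esentation finie des fonctions continues, \emph{Math. Ann.} 103 (1930), 185--248 and 598--653.
\bibitem{Engelking} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.
\bibitem{vanDouwen} E.~K. van Douwen, $\beta X$ and fixed-point free maps, \emph{Topology Appl.} 51 (1993), 191--195.
\bibitem{BC} R.~Z. Buzyakova, A. Chigogidze, Fixed-point free maps of Euclidean spaces, \emph{Fund. Math.} 212 (2011), 1--16.
\bibitem{Parhi} K.~K. Parhi, D.~G. Messerschmitt, Pipeline interleaving and parallelism in recursive digital filters, Part I, \emph{IEEE Trans. Acoust. Speech Signal Process.} 37 (1989), 1099--1117.
\bibitem{Iliadis} S.~D. Iliadis, \emph{Universal Spaces and Mappings}, Elsevier, 2005.
\bibitem{Branicky} M.~S. Branicky, Universal computation and other capabilities of hybrid and continuous dynamical systems, \emph{Theoret. Comput. Sci.} 138 (1995), 67--100.
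\end{thebibliography}

\end{document}
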